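\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbf A}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Observability operators and a Pythagorean identity]
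{Backward-shift-invariant subspaces and observability operators
via one Pythagorean identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Bolotnikov and Fang showed that the ranges of observability operators
of contractive pairs are exactly the spaces on which the backward shift, or a
solution of the Gleason problem, obeys a difference-quotient inequality. They
treated the Fock space first and reached the Arveson space by abelianization.
We give one short, self-contained proof for both spaces. It consists of
substituting the one-step recursion for the observability operator into the
Pythagorean identity for the row of shifts. The same substitution gives the
reverse Stein inequality, with its case of equality. Three clauses of the
Fock-space theorem fail as printed; we prove corrected forms and give
counterexamples.
\end{abstract}

\maketitle

\tableofcontents

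\section{Introduction}

Let $\cX$ and $\cY$ be Hilbert spaces. We write $\cL(\cX,\cY)$ for the bounded
operators between them, and $\cL(\cX)$ when they coincide. Operators
$A\in\cL(\cX)$ and $C\in\cL(\cX,\cY)$ define a linear system without input,
\[
x(n+1)=Ax(n),\qquad y(n)=Cx(n).
\]
Its \emph{observability operator} sends the initial state $x$ to the generating
function $C(I-zA)^{-1}x$ of the output. The following description of the ranges
of such operators belongs to the model theory of de Branges and Rovnyak
\cite{dBR}. Here $S^*f=(f-f(0))/z$ is the backward shift on the Hardy space
$H^2_\cY$.

\begin{theorem}\label{T:classical}
A Hilbert space $\cM$ contained in $H^2_\cY$ is $S^*$-invariant and satisfies
$\|S^*f\|_\cM^2\le\|f\|_\cM^2-\|f(0)\|^2$ for all $f\in\cM$ if and only if it is
the range, with the lifted norm, of the observability operator of a pair with
$A^*A+C^*C\le I$.
\end{theorem}

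Ball, Bolotnikov and Fang \cite{BBF} extended a detailed form of this theorem to
$d$ variables. Their main result is \cite[Theorem 2.8]{BBF} for the Fock space,
together with its counterparts \cite[Theorems 3.15, 3.16, 3.20--3.22]{BBF} for
the Arveson space. For the Fock space they iterate a Stein inequality, pass to
strong operator limits, quote \cite{BV} for the reproducing kernel, and obtain
the converse through left shifts and a word-reversing unitary. For the Arveson
space they construct an abelianization map and compare the two observability
gramians by counting words. They prove a reverse Stein inequality by a long
sum-of-squares computation with multi-indices, settle its case of equality by
induction on words, and study the Gleason problem separately.

We prove all these theorems at once, as Theorem \ref{T:main}, without any of
those steps. The observability operator satisfies
\[
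\cO x=Cx+\sum_{j=1}^d(\cO A_jx)z_j ,
\]
and in both spaces every decomposition $f=y+\sum_jg_jz_j$ with $y$ constant
satisfies
\[
\|y\|^2+\sum_{j=1}^d\|g_j\|^2=\|f\|^2+\sum_{j=1}^d\|g_j-S_j^*f\|^2 .
\]
We substitute the first formula into the second. Dropping the last sum shows
that $\cO$ is contractive. Keeping it shows when $\cO$ is isometric, and gives
the reverse Stein inequality and the uniqueness theorem for the Gleason problem.
For the Fock space alone this is a shortened form of the familiar mechanism. The
larger saving is that the same lines prove the Arveson-space theorems directly,
for state operators that need not commute.

The ingredients are known. The second formula expresses the standard fact that
the shifts and the constants form a coisometric row \cite{Arv}. This fact is
recorded in \cite[Remark 3.13]{BBF}, and the proof of
\cite[Theorem 3.20(5)]{BBF} amounts to a special case of the formula. That proof
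is the closest antecedent of ours; what we add is the observation that the
formula yields the whole theory. The derivative formula for $S_j^*$ used below
is Leibenzon's solution of the Gleason problem \cite[Section 6.6]{Ru}; for that
problem in the Arveson space see \cite{AK,GRS}. The kernel computation is the
usual one for lifted-norm spaces \cite{BV,BMV}.

For isometric pairs, $\cO$ is Popescu's Poisson kernel \cite{Po1}, and the role
of stability goes back to that paper and to \cite{Dr,Arv}. Constrained Poisson
kernels \cite{Po2} also treat the two spaces together, but for tuples that
satisfy the defining relations. Among later works, \cite{BBF2} quotes the
Arveson-space theorems from \cite{BBF}, the monograph \cite{BB} extends the
Fock-space theory to weighted spaces, and \cite{MS} uses Gleason solutions to
model row contractions. We know of no earlier proof of the full theorem along
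the present lines.

Three clauses of \cite[Theorem 2.8(3)]{BBF} are false in the generality in which
they are printed. They concern the position of $H$ in the kernel, the completion
of the range, and the case of equality. All three are correct for an observable
pair with $H=I$. We prove corrected forms for every $H$.

Section \ref{S:both} contains the theorem and its complete proof, which uses no
result from the works cited. Section \ref{S:each} matches it with the statements
in \cite{BBF}, derives their results on Stein equations, and gives the three
counterexamples.

\section{The Fock-space and Arveson-space settings}\label{S:both}

\subsection{Backward shifts and the Gleason problem}

Let $\cF_d$ be the set of words $v=i_1\cdots i_N$ in the letters $1,\dots,d$,
including the empty word, and put $|v|=N$. For a tuple $\bA=(A_1,\dots,A_d)$
write $\bA^v=A_{i_1}\cdots A_{i_N}$, and define $z^v$ in the same way. Sums over
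$j$ run from $1$ to $d$. If $f$ is a formal power series in $z_1,\dots,z_d$ with
coefficients in $\cY$, then $f(0)$ is its constant term and $P_Nf$ is the sum of
its terms of degree less than $N$.

Throughout, $\cH$ is either of the following Hilbert spaces of power series.
\begin{itemize}
\item The \emph{Fock space}: the variables do not commute, and
$\|\sum_v f_vz^v\|^2=\sum_v\|f_v\|^2$.
\item The \emph{Arveson space}: the variables commute, and
$\|\sum_\bn f_\bn z^\bn\|^2=\sum_\bn\frac{\bn!}{|\bn|!}\|f_\bn\|^2$, with
$\bn\in\mathbb Z_+^d$. Its elements converge on the unit ball $\B^d$.
\end{itemize}
The shifts on $\cH$ are $S_jf=fz_j$, and $\bS^*=(S_1^*,\dots,S_d^*)$ is the
\emph{backward shift}. In the Fock space $S_j$ is isometric; its adjoint deletes
a final $z_j$ from a monomial and annihilates all other monomials. In the
Arveson space $\|z^\bn\|^2/\|z^\bn/z_j\|^2=n_j/|\bn|$ when $n_j\ge1$. Hence
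$S_j$ is contractive there, and
\begin{equation}\label{deriv}
S_j^*f=\frac1N\,\frac{\partial f}{\partial z_j}
\qquad\text{for $f$ homogeneous of degree $N\ge1$.}
\end{equation}
In both spaces $S_j^*$ annihilates constants and lowers degrees by one, and a
check on monomials gives
\begin{equation}\label{euler}
f=f(0)+\sum_j(S_j^*f)z_j\qquad(f\in\cH).
\end{equation}

\begin{lemma}\label{L:pyth}
If $y\in\cY$, $g_1,\dots,g_d\in\cH$ and $f=y+\sum_jg_jz_j$, then
\begin{equation}\label{pyth}
\|y\|^2+\sum_j\|g_j\|^2=\|f\|^2+\sum_j\|g_j-S_j^*f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Define $U\colon\cY\oplus\cH^d\to\cH$ by $U(y,g_1,\dots,g_d)=y+\sum_jS_jg_j$.
Then $U^*f=(f(0),S_1^*f,\dots,S_d^*f)$, and \eqref{euler} says that $UU^*=I$.
So $U^*$ is an isometry and $U^*U$ is an orthogonal projection. For
$\xi=(y,g_1,\dots,g_d)$ we get $\|\xi\|^2=\|U\xi\|^2+\|\xi-U^*U\xi\|^2$, which
is \eqref{pyth} because $y=f(0)$.
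\end{proof}

A tuple $\bA$ is \emph{strongly stable} if $\sum_{|v|=N}\|\bA^vx\|^2\to0$ for
every $x$. The backward shift has this property. Indeed,
$\sum_j\|S_j^*f\|^2\le\|f\|^2$ because $U^*$ is isometric, and $(\bS^*)^v$
annihilates $P_Nf$ when $|v|=N$, so
\begin{equation}\label{shiftstable}
\sum_{|v|=N}\|(\bS^*)^vf\|^2\le\|f-P_Nf\|^2\to0 .
\end{equation}

Let $\cM$ be a Hilbert space of power series. A tuple $\bT$ of linear operators
on $\cM$ is a \emph{contractive solution of the Gleason problem} if, for all
$f\in\cM$,
\begin{gather}
f=f(0)+\sum_j(T_jf)z_j,\label{gleason}\\
\sum_j\|T_jf\|_\cM^2\le\|f\|_\cM^2-\|f(0)\|^2.\label{dq}
\end{gather}
If $\cM\subset\cH$ is $\bS^*$-invariant, then $\bT=\bS^*|_\cM$ satisfies
\eqref{gleason} by \eqref{euler}, and \eqref{dq} is called the
\emph{difference-quotient inequality}.

\subsection{Output stability and Stein equations}

Let $C\in\cL(\cX,\cY)$ and $\bA\in\cL(\cX)^d$, and put $Z(z)A=\sum_jz_jA_j$. The
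observability operator $\cO=\cO_{C,\bA}$ is defined by
\[
\cO x=R(z)x,\qquad R(z)=C(I-Z(z)A)^{-1}=\sum_{v\in\cF_d}C\bA^vz^v .
\]
Sorting words by their last letter gives
\begin{equation}\label{rec}
\cO x=Cx+\sum_j(\cO A_jx)z_j,
\end{equation}
or equivalently
\begin{equation}\label{recN}
P_{N+1}\cO x=Cx+\sum_j(P_N\cO A_jx)z_j\qquad(N\ge0).
\end{equation}
Since $P_0=0$, induction on $N$ shows that $\cO$ is the only map from $\cX$ to
power series that satisfies \eqref{rec}.

The pair $(C,\bA)$ is \emph{output-stable} if $\cO$ maps $\cX$ boundedly into
$\cH$, and \emph{observable} if $\cO$ is injective. Both notions refer to the
chosen space $\cH$. The \emph{Stein inequality} for $H\in\cL(\cX)$ is
\begin{equation}\label{stein}
H-\sum_jA_j^*HA_j\ge C^*C,
\end{equation}
and the \emph{Stein equation} is the case of equality. The pair is
\emph{contractive} if $H=I$ solves the inequality, and \emph{isometric} if $H=I$
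solves the equation.

\begin{proposition}\label{P:stein}
\begin{enumerate}
\item If $H\ge0$ satisfies \eqref{stein}, then $(C,\bA)$ is output-stable and
$\cO^*\cO\le H$.
\item If $(C,\bA)$ is output-stable, then for all $x\in\cX$
\begin{equation}\label{balance}
\|Cx\|^2+\sum_j\|\cO A_jx\|^2=\|\cO x\|^2+\sum_j\|\cO A_jx-S_j^*\cO x\|^2 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The bound $\|P_N\cO x\|^2\le\langle Hx,x\rangle$ is trivial for $N=0$. If it
holds for $N$ and all $x$, then Lemma \ref{L:pyth} applied to \eqref{recN} gives
\[
\|P_{N+1}\cO x\|^2\le\|Cx\|^2+\sum_j\langle HA_jx,A_jx\rangle
\le\langle Hx,x\rangle .
\]
Letting $N\to\infty$ proves (1). Statement (2) is Lemma \ref{L:pyth} applied to
\eqref{rec}.
\end{proof}

\subsection{Observability-operator range spaces and reproducing kernel Hilbert
spaces}

Let $\cM$ be a Hilbert space of power series on which, for each monomial
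$z^\alpha$, the coefficient map $\pi_\alpha\colon f\mapsto f_\alpha$ is bounded.
Put $\pi(z)=\sum_\alpha\pi_\alpha z^\alpha$. The \emph{reproducing kernel} of
$\cM$ is $K(z,w)=\pi(z)\pi(w)^*$. Here the star takes adjoints of coefficients,
and it reverses monomials in the Fock setting and conjugates them in the Arveson
setting. In the latter case $\pi(z)$ is evaluation at $z$, so $K$ is the usual
kernel. The vectors $\pi_\alpha^*y$ span a dense subspace, and $K$ lists their
coefficients and inner products. Thus $K$ determines $\cM$, and we write
$\cM=\cH(K)$. For a pair $(C,\bA)$ we set $K_{C,\bA}(z,w)=R(z)R(w)^*$.

Given $H\ge0$, let $\cX'$ be the completion of $\cX/\Ker H$ in the norm
$\|[x]\|^2=\langle Hx,x\rangle$. As in \cite{BBF}, we call $\bA$
\emph{$C$-abelian} if $C\bA^u=C\bA^v$ whenever the word $u$ is a rearrangement
of $v$. Every commuting tuple is $C$-abelian.

\begin{theorem}\label{T:main}
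Let $\cH$ be the Fock space or the Arveson space.
\begin{enumerate}
\item Let $(C,\bA)$ be output-stable. The relations
\begin{equation}\label{inter}
S_j^*\cO=\cO A_j\qquad(j=1,\dots,d)
\end{equation}
always hold in the Fock setting. In the Arveson setting they hold if and only if
$\bA$ is $C$-abelian. When they hold, $\Ran\cO$ is $\bS^*$-invariant.

\item Let $H\ge0$ satisfy \eqref{stein}. Then $(C,\bA)$ induces a contractive
pair $(C',\bA')$ on $\cX'$. Its observability operator $\cO'$ is a contraction
into $\cH$, and $\cO'[x]=\cO x$. The operator $\cO'$ is an isometry if and only
if $H$ solves the Stein equation, \eqref{inter} holds, and $\bA'$ is strongly
stable, that is,
\begin{equation}\label{Hstable}
\sum_{|v|=N}\langle H\bA^vx,\bA^vx\rangle\to0\qquad(x\in\cX).
\end{equation}

\item With $H$ as in {\rm(2)}, let $Q$ be the orthogonal projection of $\cX'$
onto $(\Ker\cO')^\perp$. Give $\cM'=\Ran\cO'$ the lifted norm
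$\|\cO'x\|_{\cM'}=\|Qx\|$.
\begin{enumerate}
\item The space $\cM'$ equals $\cH(K_{C',\bA'})$ and contains $\Ran\cO$ densely.
It is included in $\cH$ contractively, and isometrically if and only if $\cO'$
is a partial isometry. If $H$ is invertible, its kernel is $R(z)H^{-1}R(w)^*$.
\item The formula $T_j\cO'x=\cO'A_j'Qx$ defines a contractive solution of the
Gleason problem on $\cM'$. Equality holds in \eqref{dq} for all $f$ if and only
if $\Ran Q$ is $\bA'$-invariant and $(C',\bA')$ restricts to an isometric pair
on it. For observable $(C',\bA')$ this means that $H$ solves the Stein equation.
\item If \eqref{inter} holds, then $\bT=\bS^*|_{\cM'}$, so the
difference-quotient inequality holds on $\cM'$. It is an equality for all $f$ if
and only if $Q$ solves the Stein equation of $(C',\bA')$.
\end{enumerate}

\item Conversely, let $\cM$ be a Hilbert space of power series with a
contractive solution $\bT$ of the Gleason problem. In the Arveson setting, $\cM$
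may also be any Hilbert space of $\cY$-valued functions on $\B^d$ with such a
solution. Put $\cX=\cM$, $Cf=f(0)$ and $\bA=\bT$. Then $(C,\bA)$ is a
contractive pair, isometric if \eqref{dq} is an equality, and $\cO f=f$.
Consequently $\cM$ is contractively included in $\cH$, and
\[
\cM=\Ran\cO_{C,\bA}=\cH(K_{C,\bA})
\]
isometrically. The inclusion in $\cH$ is isometric if and only if \eqref{dq} is
an equality, $\bT=\bS^*|_\cM$, and $\bT$ is strongly stable on $\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1):]
In the Fock setting a series $y+\sum_jg_jz_j$ determines the $g_j$. So
\eqref{inter} follows by comparing \eqref{rec} with \eqref{euler}.

In the Arveson setting, \eqref{inter} gives $C\bA^vx=((\bS^*)^v\cO x)(0)$. The
$S_j^*$ commute, so $\bA$ is $C$-abelian. Conversely, let $\bA$ be $C$-abelian
and put $L=Z(z)A$. Then $CL^kA_jL^{N-1-k}=CL^{N-1}A_j$ for $0\le k<N$. By
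\eqref{deriv} and the product rule, $S_j^*(CL^Nx)=CL^{N-1}A_jx$. Summing over
$N\ge1$ gives \eqref{inter}.
\end{proof}

\begin{proof}[Proof of (2):]
Inequality \eqref{stein} reads $\|Cx\|^2+\sum_j\|[A_jx]\|^2\le\|[x]\|^2$. Hence
$C'[x]=Cx$ and $A_j'[x]=[A_jx]$ define a contractive pair, which is isometric
exactly when $H$ solves the Stein equation. Clearly $\cO'[x]=\cO x$, and
$\|\cO'\|\le1$ by Proposition \ref{P:stein}(1). By density, \eqref{inter} holds
for one pair if and only if it holds for the other. Likewise \eqref{Hstable} is
equivalent to strong stability of $\bA'$, since the maps
$x\mapsto((\bA')^vx)_{|v|=N}$ are contractions. From here to the end of the
proof of (3) we therefore drop the primes and take $H=I$.

Put $\delta(x)=\|x\|^2-\|\cO x\|^2\ge0$. By \eqref{balance},
\[
\delta(x)-\sum_j\delta(A_jx)
=\Bigl(\|x\|^2-\|Cx\|^2-\sum_j\|A_jx\|^2\Bigr)
+\sum_j\|\cO A_jx-S_j^*\cO x\|^2 ,
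\]
and both terms on the right are nonnegative. If $\cO$ is isometric, both vanish,
so the pair is isometric and \eqref{inter} holds. Then
$\|\bA^vx\|=\|(\bS^*)^v\cO x\|$, and $\bA$ is strongly stable by
\eqref{shiftstable}. Conversely, if both terms vanish for all $x$ and $\bA$ is
strongly stable, then
\[
0\le\delta(x)=\sum_{|v|=N}\delta(\bA^vx)\le\sum_{|v|=N}\|\bA^vx\|^2\to0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of (3):]
Let $V$ be $\cO$ regarded as a map onto $\cM$. It maps $\Ran Q$ unitarily onto
$\cM$, so $\cM$ is a Hilbert space, $VV^*=I$ and $V^*V=Q$. In particular $V$
carries dense sets to dense sets, which gives the density assertion. Next,
$\|\cO x\|=\|\cO Qx\|\le\|Qx\|$, with equality for all $x$ exactly when $\cO$ is
a partial isometry. Since $\pi(z)V=R(z)$, the kernel of $\cM$ is
\[
\pi(z)VV^*\pi(w)^*=R(z)R(w)^* .
\]
If the original $H$ is invertible, then $\cX'$ is $\cX$ with the inner product
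$\langle H\cdot,\cdot\rangle$. In that inner product the adjoint of
$B\in\cL(\cX,\cY)$ is $H^{-1}B^*$. This proves (a).

We have $T_j=VA_jV^*$. Write $f=\cO x$ with $x\in\Ran Q$. Then \eqref{rec} is
\eqref{gleason}, and
\begin{align*}
\|f(0)\|^2+\sum_j\|T_jf\|_\cM^2
&=\|Cx\|^2+\sum_j\|QA_jx\|^2\\
&\le\|Cx\|^2+\sum_j\|A_jx\|^2\le\|x\|^2=\|f\|_\cM^2 .
\end{align*}
The two inequalities are equalities for all such $x$ precisely under the two
conditions in (b). For an observable pair $Q=I$.

If \eqref{inter} holds, then $T_jf=\cO A_jx=S_j^*f$. Moreover, for $f=\cO x$
with $x$ now arbitrary, we have $\|f\|_\cM=\|Qx\|$, $f(0)=Cx$ and
$\|S_j^*f\|_\cM=\|QA_jx\|$. So equality in \eqref{dq} for all $f$ means
$Q-\sum_jA_j^*QA_j=C^*C$, which proves (c).
\end{proof}

\begin{proof}[Proof of (4):]
Inequality \eqref{dq} says that $(C,\bA)$ is contractive, and equality says that
it is isometric. Identity \eqref{gleason} says that the map $f\mapsto f$
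satisfies \eqref{rec}, so this map is $\cO$.

If $\cM$ is given only as a space of functions, fix $\lambda\in\B^d$ and put
$L=\sum_j\lambda_jT_j$. Then $\|L\|\le|\lambda|<1$ by \eqref{dq}, and
\eqref{gleason} reads $((I-L)g)(\lambda)=Cg$ for $g\in\cM$. Taking
$g=(I-L)^{-1}f$ gives $f(\lambda)=\sum_NCL^Nf$, so again $f=\cO f$.

Thus $Q=I$, the lifted norm is the given norm, and \eqref{inter} means
$\bT=\bS^*|_\cM$. The remaining assertions are (2) and (3a) with $H=I$.
\end{proof}

\section{Consequences in each setting}\label{S:each}

\subsection{The noncommutative-variable case}

In the Fock setting \eqref{inter} is automatic. Parts (1)--(4) of Theorem
\ref{T:main} are then parts (1)--(4) of \cite[Theorem 2.8]{BBF}, subject to the
three corrections below, and the case $H=I$ is \cite[Theorem 2.10]{BBF}. The
pair exhibited in \cite[Theorem 2.8(4)]{BBF} is ours transported by the map
$z^v\mapsto z^{v^\top}$, where $v^\top$ is the reversed word. This map preserves
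constant terms and turns right backward shifts into left ones.

We also recover \cite[Theorem 2.2]{BBF}. Write $\cG=\cO^*\cO$ for the
observability gramian in the Fock setting.

\begin{corollary}\label{C:fock}
A pair is output-stable in the Fock setting if and only if \eqref{stein} has a
solution $H\ge0$. In that case $\cG$ is the least such solution, and it solves
the Stein equation. It is the only positive semidefinite solution of that
equation if $\bA$ is strongly stable. The converse of the last assertion holds
when $\sum_jA_j^*A_j\le I$.
\end{corollary}

\begin{proof}
The first two sentences follow from Proposition \ref{P:stein} and \eqref{inter}.
Strong stability of $\bA$ implies \eqref{Hstable}, so Theorem \ref{T:main}(2)
gives $\cG=H$ for every solution $H\ge0$ of the equation. For the converse we
argue as in \cite{BBF}. The operators $\sum_{|v|=N}(\bA^v)^*\bA^v$ decrease to a
strong limit $\Delta\ge0$ with $\Delta=\sum_jA_j^*\Delta A_j$. Then $\cG+\Delta$
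is also a solution, and uniqueness forces $\Delta=0$.
\end{proof}

The following examples show that the corrections are necessary. In each of them
$d=1$.

\begin{example}[The kernel]
The kernel printed in \cite[Theorem 2.8(3a)]{BBF} is $R(z)HR(w)^*$. Take
$\cX=\cY=\C$, $A=0$, $C=1$ and $H=2$. Then $\cM'$ consists of the constants,
with $\|c\|_{\cM'}^2=2|c|^2$. Its kernel is $1/2$, not $2$.
\end{example}

\begin{example}[The completion]
In \cite[Theorem 2.8(3a)]{BBF} the space $\cM'$ is called the completion of
$\Ran\cO$ in the norm
\[
\|f\|_*^2=\inf\{\langle Hx,x\rangle:\cO x=f\}.
\]
Now $\|\cO x\|_*$ is the distance from $[x]$ to $[\Ker\cO]$, whereas
$\|\cO x\|_{\cM'}$ is its distance to $\Ker\cO'$. By Theorem \ref{T:main}(3a),
the printed assertion therefore holds exactly when $[\Ker\cO]$ is dense in
$\Ker\cO'$. This is so if $H$ is invertible or $\cO'$ is injective.

It can fail otherwise. Take $\cX=\cY=\ell^2(\mathbb N)$, $A=0$,
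$Cx=(x_n/n)_{n\ge1}$ and
$\langle Hx,x\rangle=\|Cx\|^2+|\sum_nx_n/n|^2$. Let $f_N\in\Ran\cO$ be the
constant whose first $N$ entries are $1/N$ and whose other entries are $0$. Then
$\|f_N-f_M\|_*=\|f_N-f_M\|_\cY$ and $\|f_N\|_*^2=1+1/N$. So $(f_N)$ is Cauchy
for $\|\cdot\|_*$ and stays away from $0$ in that norm, yet it tends to $0$ in
$\cH$. Hence no completion of $\Ran\cO$ is contractively included in $\cH$.
\end{example}

\begin{example}[The case of equality]
According to \cite[Theorem 2.8(3b)]{BBF}, the difference-quotient inequality is
an equality if and only if $H$ solves the Stein equation. On
$\cX=\ell^2(\mathbb Z_+)$ take $H=I$ and
\[
Cx=x_0/\sqrt2,\qquad Ax=(0,\,x_0/\sqrt2,\,x_1,\,x_2,\dots).
\]
This pair is isometric and $CA=0$. So $\cM'$ consists of the constants, with
$\|c\|_{\cM'}^2=2|c|^2$, and the inequality is strict for $c\ne0$. In the other
direction, $C=0$, $A=0$ and $H=I$ give $\cM'=\{0\}$, where equality holds
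although the Stein equation fails. The criterion in Theorem \ref{T:main}(3c) is
the one given for $H=I$ in \cite[Theorem 2.10(4)]{BBF}.
\end{example}

\subsection{The commutative-variable case}

In the Arveson setting, $S_j$ and $\cO$ are the operators denoted in \cite{BBF}
by $M_{\lambda_j}$ and $\widehat\cO^{\ba}_{C,\bA}$. Write $\cG^\ba=\cO^*\cO$ for
the gramian in this setting. The theorems of \cite{BBF} are contained in Theorem
\ref{T:main} as follows.
\begin{itemize}
\item Theorem 3.15 is parts (1)--(3), with $H=I$ and $\bA$ $C$-abelian.
\item Theorem 3.16 is part (4) for the commuting tuple $\bT=\bS^*|_\cM$.
\item Theorem 3.20(1)--(4) is (3a) and (3b) with $H=I$, since the lifted norm of
$\cO x$ is $\|Qx\|$. In its item (4) we read $\Ker\cG^\ba$ for $\Ker\cG$, as the
proof there does.
\item Theorem 3.21 is part (4).
\item Theorems 3.20(5) and 3.22 say that on an isometrically included space a
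contractive solution of the Gleason problem must be the backward shift. This is
contained in the last sentence of part (4).
\end{itemize}

Finally, we obtain the reverse Stein inequality and the comparison of gramians
\cite[Propositions 3.3 and 3.8]{BBF} with no further computation.

\begin{corollary}
If $(C,\bA)$ is output-stable in the Fock setting, then it is so in the Arveson
setting, and $\cG^\ba\le\cG$. If it is output-stable in the Arveson setting,
then
\begin{equation}\label{reverse}
\cG^\ba-\sum_jA_j^*\cG^\ba A_j\le C^*C ,
\end{equation}
and the following are equivalent:
\begin{enumerate}
\item equality holds in \eqref{reverse};
\item $\bA$ is $C$-abelian;
\item the pair is output-stable in the Fock setting and $\cG=\cG^\ba$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary \ref{C:fock}, $\cG$ solves the Stein equation. Proposition
\ref{P:stein}(1) in the Arveson setting, with $H=\cG$, therefore gives the first
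assertion. Identity \eqref{balance} gives \eqref{reverse}, with equality exactly
when \eqref{inter} holds. Hence (1) and (2) are equivalent by Theorem
\ref{T:main}(1). If (1) holds, then Proposition \ref{P:stein}(1) in the Fock
setting, with $H=\cG^\ba$, gives output stability and $\cG\le\cG^\ba$, so (3)
follows. Lastly, (3) implies (1) because $\cG$ solves the Stein equation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D.~Alpay and H.~T.~Kaptano\u{g}lu, \emph{Some finite-dimensional
backward-shift-invariant subspaces in the ball and a related interpolation
problem}, Integral Equations Operator Theory \textbf{42} (2002), 1--21.

\bibitem{Arv} W.~Arveson, \emph{Subalgebras of $C^*$-algebras III: Multivariable
operator theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{BB} J.~A.~Ball and V.~Bolotnikov, \emph{Noncommutative
Function-Theoretic Operator Theory and Applications}, Cambridge University
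Press, 2021; see also arXiv:1906.02814, Chapter 4.

\bibitem{BBF} J.~A.~Ball, V.~Bolotnikov and Q.~Fang, \emph{Multivariable
backward-shift-invariant subspaces and observability operators},
arXiv:math/0610634. All references and corrections above concern this version.

\bibitem{BBF2} J.~A.~Ball, V.~Bolotnikov and Q.~Fang, \emph{Schur-class
multipliers on the Arveson space: de Branges--Rovnyak reproducing kernel spaces
and commutative transfer-function realizations}, arXiv:math/0610638.

\bibitem{BMV} J.~A.~Ball, G.~Marx and V.~Vinnikov, \emph{Noncommutative
reproducing kernel Hilbert spaces}, arXiv:1602.00760.

\bibitem{BV} J.~A.~Ball and V.~Vinnikov, \emph{Formal reproducing kernel Hilbert
spaces: the commutative and noncommutative settings}, in Reproducing Kernel
Spaces and Applications, Oper. Theory Adv. Appl. \textbf{143}, Birkh\"auser,
2003, 77--134.

\bibitem{dBR} L.~de Branges and J.~Rovnyak, \emph{Square Summable Power Series},
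Holt, Rinehart and Winston, 1966.

\bibitem{Dr} S.~W.~Drury, \emph{A generalization of von Neumann's inequality to
the complex ball}, Proc. Amer. Math. Soc. \textbf{68} (1978), 300--304.

\bibitem{GRS} J.~Gleason, S.~Richter and C.~Sundberg, \emph{On the index of
invariant subspaces in spaces of analytic functions of several complex
variables}, J. Reine Angew. Math. \textbf{587} (2005), 49--76.

\bibitem{MS} R.~T.~W.~Martin and J.~Sampat, \emph{A non-commutative de
Branges--Rovnyak model for row contractions}, arXiv:2601.05211.

\bibitem{Po1} G.~Popescu, \emph{Poisson transforms on some $C^*$-algebras
generated by isometries}, J. Funct. Anal. \textbf{161} (1999), 27--61.

\bibitem{Po2} G.~Popescu, \emph{Operator theory on noncommutative varieties,
II}, arXiv:math/0509242.

\bibitem{Ru} W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$},
Springer, 1980.

\end{thebibliography}

\end{document}
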